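# Non-commuting vortex lattices and rung networks from collisions of spin-2 Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions of three spin-2 condensate fragments have been proposed as a route to non-Abelian quantum turbulence. For the initial states considered so far, a conserved symmetry makes all vortex charges commute at all times. We show analytically how to overcome this. If one of three cyclic fragments is given almost any spin rotation, their interference contains three honeycomb lattices of $\pm\frac13$ vortices, whatever the relative phases. The vortex charges fail to commute and generate the entire fundamental group of the cyclic phase. We also solve exactly a six-fragment pattern whose cores form a connected three-dimensional network of fractional vortices and rungs. We prove that both structures develop from vortex-free initial states under the nonlinear Gross–Pitaevskii equation, at any repulsive interaction strength, if the fragments collide fast enough or are released far enough apart.

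## I. INTRODUCTION

The order parameter of a superfluid determines which vortices it can host and what happens when they meet. In a scalar Bose–Einstein condensate vortex charges are integers, and colliding vortex lines reconnect. In the cyclic phase of a spin-2 condensate [1,2] the charges form a non-Abelian group [3,4]. Two lines with non-commuting charges can neither reconnect nor cross freely, and become joined by a rung [5,6].

Simulations starting from prescribed vortices have explored rung formation [6,7], its two-dimensional counterpart [8], braiding [9] and knots [10]. Fractional vortices and their lattices have been studied under rotation [11,12], and vortices with discrete point-group symmetry have been created experimentally [13]. Kobayashi and Ueda obtained a large web of rungs numerically, by sustained random driving [14]. They also observed that the subspace $m_F=2,-1$ is dynamically invariant and carries only commuting charges. Restricting their simulation to it removed both the rungs and the anomalous turbulent spectrum.

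Interference offers a controlled alternative to driving, since three scalar waves produce a honeycomb of vortices and antivortices [15,16]. Mawson, Ruben and Simula extended this idea to spin-2 fragments [17]. They found honeycomb lattices of fractional vortices and suggested that these could evolve into rung networks. However, their third–third initial state lies in the very subspace just mentioned, and their other initial states are similarly constrained. Their scheme therefore does not by itself produce a non-commuting pair.

Here we prove that condensate collisions can produce both non-commuting vortices and rung networks. To our knowledge, neither has previously been derived analytically from vortex-free initial data. In Sec. II we define cores and charges far from equilibrium and identify the symmetry obstruction. In Sec. III we solve the three-wave lattice (Theorem 1) and the six-wave network (Theorem 2). In Sec. IV we show that both arise in the nonlinear dynamics (Theorem 3 and its corollary). Section V discusses what remains open.

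## II. QUANTIZED VORTICES IN AN $F=2$ CONDENSATE

We set $\hbar$ and the atomic mass to one, assume zero magnetic field, and write $\omega=e^{2\pi i/3}$. We use the standard identification of a spinor $(\psi_2,\dots,\psi_{-2})$ with a complex symmetric traceless $3\times3$ matrix $\Psi$,

$$\sum_m\psi_mY_2^m(\hat{\mathbf n})=\sqrt{15/8\pi}\;\hat{\mathbf n}^T\Psi\,\hat{\mathbf n}.$$

Gauge and spin rotations act as $\Psi\mapsto e^{i\gamma}R\Psi R^T$. The density is $n=|\Psi|^2=\operatorname{tr}\Psi^\dagger\Psi$, and the spin density $\mathbf F$ vanishes exactly when $\Psi$ is normal. The eigenvalues of $\Psi$ solve

$$\lambda^3-I\lambda-J=0,\qquad I=\tfrac12\operatorname{tr}\Psi^2,\qquad J=\det\Psi. \tag{1}$$

The singlet pair amplitude is $A=2I/\sqrt5$, and $J$ is proportional to the singlet trio amplitude. Cyclic states have $\mathbf F=0$ and $A=0$. Up to a positive factor they form the manifold

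$$\mathcal M=\{e^{i\gamma}RDR^T\},\qquad D=\operatorname{diag}(\omega,\omega^2,1).$$

With this normalization every cyclic state is a unitary matrix.

### A. Vortex cores

An interference pattern does not stay close to $\mathcal M$, so its vortices need a definition that remains valid far from equilibrium. We call $\Psi$ *ordered* if its eigenvalues are not collinear in the complex plane. The points of space where the field is not ordered form the *core*.

The eigenvalues sum to zero, so they are collinear exactly when a common phase factor makes them all real. By the discriminant of Eq. (1), the core condition is

$$27J^2=4\sigma I^3\quad\text{for some }\sigma\in[0,1]. \tag{2}$$

**Lemma 1.** *The set of ordered states deformation retracts onto $\mathcal M$. The retraction commutes with gauge and spin rotations.*

*Proof.* An ordered matrix has distinct eigenvalues. Its eigenvectors form a basis that is orthogonal for the bilinear dot product, so none of them is null. Hence

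$$\Psi=O\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)\,O^T,\qquad \lambda_a=p\omega^a+q\omega^{-a}, \tag{3}$$

with $O\in SO(3,\mathbb C)$. The signed area of the eigenvalue triangle is proportional to $|p|^2-|q|^2$, so counterclockwise labeling means $|q|<|p|$.

There are twelve such representations of $\Psi$, related by cyclic relabelings and by sign changes of two eigenvectors. These multiply $O$ on the right by a real tetrahedral rotation, and multiply $p$ and $q$ by cube roots of unity.

Write the polar decomposition $O=Re^{iB}$, with $R\in SO(3)$ and $B$ real and antisymmetric. Shrink $B$ linearly to zero, then shrink $q$ to zero, and finally rescale $|p|$ to one. Each step fixes $\mathcal M$, is independent of the representation chosen, and commutes with gauge and spin rotations. ∎

The first step removes the magnetization, and the second removes the singlet amplitude $I=3pq$. Every loop that avoids the core thus has a charge in $\pi_1(\mathcal M)$. This is the usual charge whenever the field on the loop is nearly cyclic.

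### B. Non-Abelian vortices

Follow Eq. (3) continuously around a loop, and lift $O$ to a complex unit quaternion $S\in SL(2,\mathbb C)$. On returning, $S$ has become $Sg$, with $g$ in the binary tetrahedral group. The phase of $p$ has advanced by $2\pi\nu/3$. Since $J=p^3+q^3$ and $|q|<|p|$, the integer $\nu$ is the winding number of $J$.

Let $e_1,e_2,e_3$ be the quaternion units, $Q_8=\{\pm1,\pm e_a\}$ and $s=\frac12(1+e_1+e_2+e_3)$. The possible pairs form the known group [3,4]

$$\Gamma=\pi_1(\mathcal M)=\{(\nu,g):\ \nu\in\mathbb Z,\ g\in Q_8s^\nu\},$$

in which the integers add and the quaternions multiply. The circulation quantum number is $\nu/3$. Two kinds of charge will appear.

* An *elementary* charge has $\nu=\pm1$ and $\operatorname{Re}g=\frac12$. For $\nu=1$ there are four, namely $g=\frac12(1\pm e_1\pm e_2\pm e_3)$ with an even number of minus signs. Each has $g^3=-1$.
* A *rung* charge is one of the six mutually conjugate elements $(0,\pm e_a)$.

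Conjugation by an elementary charge permutes the three axes cyclically. An elementary charge and a rung charge therefore generate $\{0\}\times Q_8$, and hence all of $\Gamma$.

If $\gamma_1\ne\gamma_2$ are elementary with the same $\nu$, then $\gamma_1^{-1}\gamma_2$ is a rung charge, so they too generate $\Gamma$. Their commutator is a product of rung charges on different axes, and is again a rung charge. It is the charge of the rung that forms when the two lines are pulled through each other [5,6].

### C. Vortex structures

In a cross section, the core of a fractional vortex is typically a short arc. Where $I\neq0$, choose a branch of

$$\tau=\frac{3\sqrt3\,J}{2I^{3/2}},$$

so that Eq. (2) reads $\tau\in[-1,1]$.

**Lemma 2.** *Let $\Psi$ be smooth on a surface, with $I\ne0$ near a simple arc. Suppose that $\tau$ maps the arc bijectively onto $[-1,1]$ and has nonzero Jacobian along it. Then the arc is an isolated core with an elementary charge.*

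*Proof.* The map $\tau$ is a diffeomorphism near the arc. The arc is therefore an isolated core, and $J$ winds by $\nu=\pm1$ around it.

The eigenvalues are $\sqrt{I/3}\,\mu$, where $\mu^3-3\mu=2\tau$. Label them $\mu_1<\mu_2<\mu_3$ in the interior of the arc. Then $\mu_1=\mu_2$ at the end $\tau=1$, and $\mu_2=\mu_3$ at the end $\tau=-1$.

Near $\tau=1$, choose a smooth complex orthonormal frame whose third vector is the eigenvector of the simple eigenvalue $\lambda_3$. Write the traceless part of the remaining block as $\begin{pmatrix}\zeta_1&\zeta_2\\ \zeta_2&-\zeta_1\end{pmatrix}$. It is diagonalized by a rotation about the third axis through a complex angle $\vartheta$, where

$$e^{4i\vartheta}=\frac{\zeta_1+i\zeta_2}{\zeta_1-i\zeta_2}. \tag{4}$$

The product of the numerator and denominator is $(\lambda_1-\lambda_2)^2/4$. This is $1-\tau$ times a smooth nonvanishing factor, so it has a nondegenerate zero. Exactly one of the two factors therefore vanishes at the endpoint, and that factor winds once.

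A circuit of the endpoint thus changes $\vartheta$ by $\pm\pi/2$ and multiplies $S$ by $(1\pm e_3)/\sqrt2$. This is the familiar eigenvector monodromy at an exceptional point [18]. The other endpoint gives $(1\pm e_1)/\sqrt2$.

A loop around the whole arc is the composite of the two circuits. Up to conjugation, $g$ is therefore $\frac12(1\pm e_3)(1\pm e_1)$, whose real part is $\frac12$ for every choice of signs. ∎

### D. Symmetric initial states remain Abelian

**Proposition 1.** *Suppose that one gauge–spin rotation $\mathsf h\ne1$ fixes the initial spinor at every point. Under Gross–Pitaevskii evolution in a spin-independent potential, the charges of all loops through any given base point commute at all times.*

*Proof.* The equation commutes with $\mathsf h$, so by uniqueness $\mathsf h$ fixes the solution. By Lemma 1, each loop retracts to a loop $P(t)$ in $\mathcal M$ that is also fixed by $\mathsf h$.

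Write $P(t)=\mathsf g(t)P(0)$, with $\mathsf g(t)\in U(1)\times SO(3)$ continuous and $\mathsf g(0)=1$. Then $\mathsf g(t)^{-1}\mathsf h\,\mathsf g(t)$ lies in the finite stabilizer of $P(0)$, so it is constant. Thus $\mathsf g(t)$ lies in the identity component of the centralizer of $\mathsf h$.

A pure phase fixes no nonzero spinor, so $\mathsf h$ includes a nontrivial rotation and this component is $U(1)\times SO(2)$. All the loops lie in one orbit of this group. The orbit is a torus, whose fundamental group is Abelian. ∎

The three initial states of Ref. [17] populate $m_F=\{2,-1\}$, $\{2,0,-2\}$ and $\{1,-1\}$. Each is fixed by a rotation about $z$, through $2\pi/3$, $\pi$ and $\pi$ respectively, combined with a suitable phase. Proposition 1, which extends the observation of Ref. [14], applies to all three in any dimension. Non-commuting charges could arise from them only through a symmetry-breaking perturbation.

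## III. INTERFERENCE OF ROTATED CYCLIC STATES YIELDS NON-ABELIAN LATTICES AND NETWORKS

As in Ref. [17], we first model the overlap region by plane waves of equal wave number. Section IV justifies this model.

### A. Collision of three spinor condensates

Give two fragments the cyclic state $P$ and the third the rotated state $P'=RPR^T$:

$$W=(z_1+z_2)P+z_3P',\qquad z_j=e^{i(\mathbf k_j\cdot\mathbf r+\phi_j)}. \tag{5}$$

The $\mathbf k_j$ are distinct vectors of equal length in the plane. We absorb a phase into the $\phi_j$ so that $\det P=\det P'=1$, and define $b=\operatorname{tr}PP'$.

**Theorem 1.** *Suppose that $b^3\notin[0,\infty)$. Then, for all phases $\phi_j$:*

*(i) The core of $W$ consists of six disjoint arcs per unit cell. All have elementary charges, three with circulation $\frac13$ and three with $-\frac13$. They are centered on three translated copies of the scalar honeycomb lattice.*

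*(ii) There is a disc containing one vortex from each copy such that no two of their charges commute. Any two of these charges generate $\Gamma$.*

*The hypothesis holds for all $R\in SO(3)$ outside a set of measure zero.*

*Proof.* Write $W=z_3(P'+wP)$, with $w=(z_1+z_2)/z_3$. The factor $z_3$ has a single-valued logarithm and affects neither cores nor charges. We first study $P'+wP$ on the complex $w$ plane.

*Invariants.* The matrix $P^\dagger P'$ lies in $SU(3)$. Write its eigenvalues as $e^{i\alpha_l}$, with $\sum_l\alpha_l=0$. Then

$$I=bw,\qquad J=\prod_{l=1}^3\left(w+e^{i\alpha_l}\right). \tag{6}$$

The three zeros of $J$ are distinct. At a repeated zero, $P'+wP$ would be traceless and of rank at most one. This would force $I=0$ and hence $b=0$.

*Shape of the core.* The point $w=0$ is ordered. By Eq. (2), the core is the preimage of the straight segment from $0$ to $4b^3/27$ under the degree-six rational function $f=J^2/w^3$. On the unit circle,

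$$f(e^{it})=64\prod_l\cos^2\frac{t-\alpha_l}{2}\ \ge0 .$$

So $f$ has a positive maximum on each of the three circular arcs between its zeros. Since $f'=J(2wJ'-3J)/w^4$, these maxima exhaust the roots of the cubic $2wJ'-3J$. Every finite nonzero critical value of $f$ is therefore positive.

By hypothesis, the segment contains no positive number. Its preimage thus consists of six unbranched arcs, joined in pairs at the three double zeros of $f$. This gives three disjoint arcs. Because $\tau^2=27f/4b^3$, the holomorphic function $\tau$ maps each arc bijectively onto $[-1,1]$ with nonzero derivative. By Lemma 2 each has an elementary charge, with $\nu=1$.

*Location of the core.* Since $P$ and $P'$ are unitary, each eigenvalue of $P'+wP$ lies within $|w|$ of one of $1,\omega,\omega^2$. For $|w|<\frac34$ these three discs are disjoint, and by continuity each contains one eigenvalue. No line meets all three, because the triangle of their centers has width $\frac32$. Exchanging the roles of $P$ and $P'$, we conclude that the core lies in

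$$\tfrac34\le|w|\le\tfrac43 .$$

*Non-commutativity.* Choose a topological disc $\Delta$ in $0<|w|<2$ that contains the three arcs. Its boundary can be deformed to a large circle without meeting the core. On that circle the field deforms to the pure phase winding $wP$. The charges of three simple loops in $\Delta$, taken in order from a common base point, therefore satisfy

$$\gamma_1\gamma_2\gamma_3=(3,1). \tag{7}$$

The right side is central. If two of the charges were both $(1,g)$, the third would be $(1,g^{-2})=(1,-g)$, which is not elementary. So the three charges are distinct. By Sec. II B, any two fail to commute and generate $\Gamma$.

*Return to real space.* The points $\mathbf k_j$ are not collinear. Hence there are affine coordinates $X,Y$ in which $w=2e^{iY}\cos X$. Each strip between consecutive multiples of $\pi/2$ in $X$ is a universal cover of $0<|w|<2$, and the strip edges are ordered. The arcs and the disc $\Delta$ therefore lift diffeomorphically, which proves (ii).

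Each such $w$ has two preimages per unit cell, related by $z_1\leftrightarrow z_2$, and they have opposite orientations. This gives three vortices of each sign. Each contains one zero of

$$\det W=\prod_{l=1}^3\left(z_1+z_2+e^{i\alpha_l}z_3\right), \tag{8}$$

and each factor is a scalar three-wave pattern. This proves (i).

*Almost every rotation.* We may take $P=D$, so that $b=\sum_{a,c}\omega^{a+c}R_{ac}^2$. For a half turn about a unit vector $\hat{\mathbf n}$, this equals $4(\chi^2-\chi^*)$ with $\chi=\sum_a\omega^a\hat n_a^2$. The values of $\chi$ fill the triangle with vertices $1,\omega,\omega^2$. For small nonzero imaginary $\chi$, the number $b^3$ is not real. Thus $\operatorname{Im}b^3$ is a real-analytic function on $SO(3)$ that is not identically zero, and its zero set has measure zero. ∎

A simple example in the Zeeman basis is

$$P=(1,0,0,\sqrt2,0),\qquad P'=(0,\sqrt2,0,0,1).$$

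Here $b=-1$ and $\det W=(z_1+z_2)^3+z_3^3$. The state $P'$ is obtained from $P$ by a $\pi$ pulse about the $x$ axis. Flipping the spin of one fragment therefore suffices to realize the full charge group.

Three is the smallest possible number of plane waves. Up to an overall phase, a two-wave pattern depends on one coordinate only, so all its loops have trivial charge.

### B. Collision of six spinor condensates

In three dimensions, three waves give parallel vortex lines. To obtain rungs we collide one pair of fragments along each Cartesian axis. Let $R$ now be the spin rotation by $2\pi/3$ about $z$, and set

$$P_3=\frac12\begin{pmatrix}2&0&0\\0&-1+i&i\sqrt2\\0&i\sqrt2&-1-i\end{pmatrix},\qquad P_j=R^jP_3R^{-j}.$$

The matrix $P_3$ is normal with eigenvalues $1,\omega,\omega^2$, so all three states are cyclic. With $\mathbf x=k\mathbf r$, consider

$$W=\sum_{j=1}^3a_j\left(e^{ix_j}+e^{-ix_j}\right)P_j,\qquad 0<a_1\le a_2=a_3. \tag{9}$$

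The planes $x_j\in\pi\mathbb Z$ divide space into cubes. We call their centers *junctions*.

**Theorem 2.** *The pattern (9) has the following structure.*

*(i) In each cube, the core consists of exactly eight branches, which meet only at the junction. Six are ribbons with elementary charges. The other two are curves with rung charges, along which the spinor is uniaxial nematic.*

*(ii) The two rung charges at a junction do not commute when compared along a path running directly between adjacent ribbons.*

*(iii) The whole core is connected and triply periodic, and its charges generate $\Gamma$. If $a_1<a_2$, each rung is a simple arc that joins two neighboring junctions and meets no other part of the core.*

*Proof.* The variables $y_j=a_j\cos x_j$ map each cube homeomorphically onto the box $|y_j|\le a_j$, and diffeomorphically in the interior. The junction goes to the origin. Put

$$h=\sum_jy_j,\qquad \xi+i\eta=\rho e^{i\theta}=\sum_j\omega^jy_j .$$

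Summing the three rotated matrices gives

$$W=\frac{1+i}{2}\begin{pmatrix}h+\beta\xi&-\beta\eta&-\kappa\eta\\-\beta\eta&h-\beta\xi&\kappa\xi\\-\kappa\eta&\kappa\xi&-2h\end{pmatrix}, \tag{10}$$

with $\beta=1-2i$ and $\kappa=\sqrt2(1+i)$. We drop the constant prefactor. The invariants are

$$I=3h^2+(\beta^2+\kappa^2)\rho^2,\qquad J=-2h^3+(2\beta^2-\kappa^2)h\rho^2-\beta\kappa^2\rho^3\cos3\theta .$$

Using $\beta^2=-3-4i$ and $\kappa^2=4i$, we find $I=3(h^2-\rho^2)$ and $J=-2(J_1+iJ_2)$, where

$$J_1=h^3+3h\rho^2+4\rho^3\cos3\theta,\qquad J_2=6h\rho^2+2\rho^3\cos3\theta .$$

The core condition (2) becomes

$$(J_1+iJ_2)^2=\sigma\,(h^2-\rho^2)^3,\qquad\sigma\in[0,1]. \tag{11}$$

Its solution set is a cone that contains the axis $\rho=0$. To find the rest of the cone, we set $\rho=1$.

*Ribbons.* If $|h|\ge1$, Eq. (11) requires $J_2=0$. This is impossible, since $|J_2|\ge4$ there.

If $|h|<1$, it requires $J_1=0$, that is,

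$$\cos3\theta=-\tfrac14(h^3+3h).$$

The right side lies in $(-1,1)$, so this defines six disjoint smooth curves $\theta(h)$. In this range of $h$ we may take $\tau=(J_2-iJ_1)/(1-h^2)^{3/2}$. On each curve,

$$\tau=\frac{h(9-h^2)}{2(1-h^2)^{3/2}},$$

which increases from $-\infty$ to $\infty$ with positive derivative. Each curve therefore contains exactly one core arc, on which $|\tau|\le1$.

The derivative of $\tau$ along the arc is real and nonzero. Its $\theta$ derivative has nonzero imaginary part, because $\partial_\theta J_1=-12\sin3\theta\ne0$. Lemma 2 applies, and the cones over the six arcs are ribbons with elementary charges. Their center lines, given by $h=\cos3\theta=0$, point along the six permutations of $\mathbf y=(1,-1,0)$.

*Rungs.* On the two half axes $\rho=0$, the matrix in Eq. (10) is the uniaxial nematic state $h\operatorname{diag}(1,1,-2)$. Here $J\ne0$, so a small surrounding loop has $\nu=0$. The eigenvalue $-2h$ is simple. At fixed $h$, the complementary block has

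$$\zeta_1\pm i\zeta_2=\beta\rho e^{\mp i\theta}+O(\rho^2).$$

By Eq. (4), one circuit changes $\vartheta$ by $-\pi$. The charge is therefore $(0,\pm e_a)$, where $a$ labels the simple eigenvalue. This proves (i).

*Comparison of the rungs.* Follow the ordered path $\rho=1$, $\theta=0$ from $h=+\infty$ to $h=-\infty$, rescaled to fit inside the box. The number

$$J_1+iJ_2=(h^3+3h+4)+i(6h+2)$$

passes through the first, fourth and third quadrants, and its argument changes by $-\pi$.

At both ends two rescaled eigenvalues merge. In Eq. (3) this means that $q^3/p^3\to1$ and that the remaining eigenvalue is asymptotic to $2p\omega^a$. Since $J=p^3(1+q^3/p^3)$ with $|q|<|p|$, the argument of $p$ changes by $-\pi/3$.

The simple eigenvalue $-2h$, however, has opposite signs at the two ends. Its label $a$ must therefore differ between them. The two rung charges lie on different axes and do not commute. The other five gaps between ribbons are equivalent to this one under $\theta\to\theta+2\pi/3$ and $\mathbf y\to-\mathbf y$. This proves (ii).

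*Connectivity.* The rungs $\mathbf y\propto\pm(1,1,1)$ reach the faces $y_1=\pm a_1$. The ribbon center lines $\mathbf y\propto\pm(0,1,-1)$ reach the other four faces, because $a_2=a_3$. Neighboring cubes are mirror images in their common face, so the core joins every junction to all six of its neighbors.

If $a_1<a_2$, each rung meets a face at an interior point and continues to the next junction. Finally, a rung charge and an elementary charge generate $\Gamma$. This proves (iii). ∎

Part (ii) shows that the rungs terminate at the junctions. A single spin vortex passing through a gap between the ribbons would give mutually inverse charges when compared through that gap.

## IV. GROSS–PITAEVSKII DYNAMICS

We now include interactions and the finite size of the fragments. In $d=2$ or $3$ dimensions, the untrapped condensate obeys [2]

$$i\partial_t\Psi=-\tfrac12\nabla^2\Psi+N(\Psi), \tag{12}$$

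$$N(\Psi)_m=c_0n\psi_m+c_1\sum_{m'}(\mathbf F\cdot\mathbf f)_{mm'}\psi_{m'}+\frac{c_2}{\sqrt5}(-1)^mA\,\psi^*_{-m},$$

where $\mathbf f$ is the vector of spin-2 matrices. Because $\mathbf f^2=6$, the Cauchy–Schwarz inequality bounds the trilinear map underlying $N$ by

$$G=|c_0|+6|c_1|+\tfrac15|c_2| .$$

For $\Psi=\int\hat\Psi(\mathbf q)e^{i\mathbf q\cdot\mathbf r}d\mathbf q$, let $\|\Psi\|=\int|\hat\Psi|\,d\mathbf q$. This Wiener norm is a standard tool for multiphase waves [19]. It dominates $\sup|\Psi|$, is preserved by the free propagator $U(t)=e^{it\nabla^2/2}$, and satisfies $\|N(\Psi)\|\le G\|\Psi\|^3$.

### A. Fast collisions and release from separated wells

At unit wave number, both patterns of Sec. III have the form

$$W(\mathbf x)=\sum_ja_je^{i\phi_j}P_j\,e^{i\hat{\mathbf k}_j\cdot\mathbf x}.$$

The sum now runs over the three or six fragments, and the $\hat{\mathbf k}_j$ are distinct unit vectors. Let the envelope $u_0$ be a Schwartz function with $u_0(0)\neq0$.

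**Theorem 3.** *(a) Collision. Let the couplings $c_i$ be arbitrary, and take*

$$\Psi(\mathbf r,0)=\sum_ja_je^{i\phi_j}P_j\,u_0(\mathbf r+L\hat{\mathbf k}_j)\,e^{ik\hat{\mathbf k}_j\cdot\mathbf r}.$$

*Put $Z=\sqrt3\,\|u_0\|\sum_ja_j$. If $k>2GZ^2L$, then at $t=L/k$,*

$$\sup_{\mathbf r}\left|\Psi-e^{-ikL/2}\,[U(t)u_0](\mathbf r)\,W(k\mathbf r)\right|\le Z\left[\left(1-\frac{2GZ^2L}{k}\right)^{-1/2}-1\right]. \tag{13}$$

*(b) Release. Let $c_0\ge0$, let all $a_j=1$, and let $u_0$ be radial. Start the fragments at rest,*

$$\Psi(\mathbf r,0)=\sum_je^{i\phi_j}P_j\,u_0(\mathbf r+L\hat{\mathbf k}_j).$$

*There is a nonzero radial Schwartz function $u_\infty$ such that, for fixed $k>0$ and $t=L/k$,*

$$\lim_{L\to\infty}\sup_{\mathbf r}\Big|t^{d/2}e^{-i(r^2+L^2)/2t}\,\Psi-\sum_je^{i\phi_j}P_j\,e^{ik\hat{\mathbf k}_j\cdot\mathbf r}\,u_\infty\big(k\hat{\mathbf k}_j+\mathbf r/t\big)\Big|=0. \tag{14}$$

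*Proof of (a).* Duhamel's formula gives

$$\|\Psi(t)\|\le Z+G\int_0^t\|\Psi(t')\|^3dt' .$$

The solution therefore exists and has norm at most $Z(t)=Z(1-2GZ^2t)^{-1/2}$ for as long as this is finite. Hence

$$\|\Psi(t)-U(t)\Psi(0)\|\le G\int_0^tZ(t')^3dt'=Z(t)-Z .$$

By Galilean invariance, all the freely evolving envelopes coincide at $t=L/k$. This gives Eq. (13).

*Proof of (b).* We compare $\Psi$ with a sum of independently expanding fragments.

*One fragment.* A multiple of a cyclic state has $\mathbf F=0$ and $A=0$. So $P_ju$ solves Eq. (12) whenever

$$i\partial_tu=-\tfrac12\nabla^2u+3c_0|u|^2u,\qquad u(0)=u_0 .$$

We use the standard continuation theorem for cubic Schrödinger equations in $d\le3$: a Schwartz solution continues, as a continuous Schwartz-valued function of time, while its $H^1$ norm stays bounded [20]. Its proof by Strichartz estimates is unchanged by a smooth bounded time-dependent coupling. Conservation of norm and energy makes $u$ global.

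Following Ref. [21], write $u=t^{-d/2}e^{ir^2/2t}v(\mathbf r/t,T)$ with $T=1/t$. Then

$$-i\partial_Tv=-\tfrac12\nabla^2v+3c_0T^{d-2}|v|^2v .$$

The $L^2$ norm of $v$ is conserved, and $\int(|\nabla v|^2+3c_0T^{d-2}|v|^4)$ is nondecreasing in $T$. Thus $v$ stays bounded in $H^1$ as $T$ decreases from one, and it extends to $T=0$. The limit $u_\infty=v(\cdot,0)$ is radial, nonzero and Schwartz. Consequently Eq. (14) holds with $\Psi$ replaced by

$$\Phi=\sum_je^{i\phi_j}P_j\,u(\mathbf r+L\hat{\mathbf k}_j,t).$$

*Late times.* Define

$$\|\Psi\|_t=t^{d/2}\big\|e^{-ir^2/2t}\Psi\big\|=(2\pi)^{-d/2}\|U(-t)\Psi\|_{L^1}.$$

The two expressions agree by the explicit kernel of $U(t)$. The second shows that this norm is invariant under translations and constant along free evolution. The first shows that it dominates $t^{d/2}\sup|\Psi|$. Together with the gauge covariance of $N$, it also gives

$$\|N(\Psi)\|_t\le Gt^{-d}\|\Psi\|_t^3 .$$

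We have $\int_{t_0}^\infty t^{-d}dt\le1/t_0$ for $t_0\ge1$. By the argument of (a), a solution with bounded norm at a large time $t_0$ therefore exists for all later times and stays within $O(1/t_0)$ of its free evolution.

This applies to each term of $\Phi$, since $\|u(t)\|_t=\|v(\cdot,1/t)\|$ is bounded for $t\geq1$. It also applies to $\Psi$, provided that $\|\Psi(t_0)-\Phi(t_0)\|_{t_0}\le1$. In that case

$$\sup_{t\ge t_0}\|\Psi(t)-\Phi(t)\|_t\le\|\Psi(t_0)-\Phi(t_0)\|_{t_0}+C/t_0, \tag{15}$$

with $C$ independent of $L$ and of the large time $t_0$.

*Early times.* Fix $t_0$ and work in the modulation space $M^1$ [22]. This is a Banach algebra under pointwise multiplication, and its norm is invariant under translation and conjugation. The Schwartz space embeds continuously in $M^1$, and $M^1$ embeds continuously in $L^1$. The propagator $U(t)$ is bounded on $M^1$, uniformly on bounded time intervals [23].

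On $[0,t_0]$ the $M^1$ norm of $\Phi$ is bounded independently of $L$. The field $\Phi$ solves Eq. (12) up to cubic cross terms. Each cross term contains two Schwartz factors whose centers are a distance proportional to $L$ apart. It therefore tends to zero in $M^1$, uniformly on $[0,t_0]$.

Duhamel's formula and Gronwall's inequality now show that $\Psi$ exists on $[0,t_0]$ for large $L$, and that $\Psi-\Phi\to0$ in $M^1$ there. The first term on the right of Eq. (15) thus tends to zero. Letting $L\to\infty$ and then $t_0\to\infty$ proves Eq. (14). ∎

Part (b) places no smallness condition on the interactions, so the initial expansion of each fragment may be strongly nonlinear.

### B. Formation of the lattice and the rung network

**Corollary.** *Let $W$ be the pattern of Theorem 1 or Theorem 2, and fix $\delta>0$. In case (a), fix $L$ and take $k$ sufficiently large. In case (b), fix a radius $k>0$ at which $u_\infty\ne0$ and take $L$ sufficiently large. Then at $t=L/k$ there is a ball, containing a number of unit cells proportional to $(kL)^d$, in which:*

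*(i) the core of $\Psi$ lies within $\delta/k$ of the core of $W(k\mathbf r)$;*

*(ii) every loop outside this neighborhood has the same charge for $\Psi$ as for $W$.*

*In particular, for small $\delta$ the solution contains the non-commuting lattice or the rung network, and its charges generate $\Gamma$.*

*Proof.* The pattern $W$ is periodic up to a phase. By compactness, its values at points at least $\delta$ from its core stay some distance $\epsilon>0$ from all states that are not ordered.

In case (a), choose a fixed ball on which $|u_0|\ge|u_0(0)|/2$, and note that $U(L/k)u_0\to u_0$ uniformly. In case (b), choose the radius to be a sufficiently small fixed multiple of $L$. In either case, Theorem 3 gives

$$\Psi=\Lambda(\mathbf r)\,[W(k\mathbf r)+E(\mathbf r)],\qquad|E|<\epsilon,$$

where the scalar $\Lambda$ has no zeros in the ball. Shrinking $E$ and $\log\Lambda$ to zero deforms $\Psi$ into $W$. Outside the stated neighborhood, the field remains ordered throughout this deformation. ∎

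Every disc spanning a loop of nontrivial charge must meet the core. Each branch of the network is therefore present in $\Psi$, although its structure on scales below $\delta/k$ may change. Small errors in the phases and spin orientations can be absorbed into $E$, so the result holds for an open set of these parameters.

The envelope $u_0$ may be positive in a ball and zero outside it. With disjoint fragments, the initial state then contains no vortices at all.

### C. Persistence in a periodic box

For equal amplitudes, symmetry preserves the skeleton of the network at all later times.

**Proposition 2.** *Let $\Psi$ solve Eq. (12), with arbitrary couplings and periodic initial state (9) with $a_1=a_2=a_3$. For as long as the smooth solution exists, its core contains the connected network of rungs and ribbon center lines of Theorem 2.*

*Proof.* The half turn $H=\operatorname{diag}(1,-1,-1)$ fixes $P_3$ and exchanges $P_1$ with $P_2$. The initial state is even in each $x_j$ and satisfies

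$$\Psi(x_1,x_2,x_3)=R\,\Psi(x_2,x_3,x_1)R^T=H\,\Psi(x_2,x_1,x_3)H=-\Psi(\pi-x_1,\pi-x_2,\pi-x_3).$$

By uniqueness, so does the solution.

On the line $x_1=x_2=x_3$, the matrix $\Psi$ commutes with $R$ and is therefore a multiple of $\operatorname{diag}(1,1,-2)$. On the line $x_1+x_2=\pi$, $x_3=\pi/2$, we have $H\Psi H=-\Psi$ and hence $J=0$. Both lines satisfy Eq. (2). All the other rungs and center lines are their images under the symmetries. ∎

This proposition fixes the location of these cores. Their charges may change if other vortices merge with them.

## V. DISCUSSION

The collisions of Ref. [17] produce fractional vortices whose charges remain in an Abelian subgroup. Rotating the spin of one fragment enlarges this subgroup to all of $\Gamma$, for almost every rotation and without any control of the relative phases. Six phase-coherent fragments produce a three-dimensional rung network directly, with no need for driving or for an instability of the vortex lines. Both conclusions hold for the nonlinear equation, including release from separated wells as in Ref. [17].

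These results concern formation within mean-field theory at zero magnetic field. The patterns are far from equilibrium, and their charges are those defined by Lemma 1. The formation does not depend on the signs of $c_1$ and $c_2$, whereas later relaxation toward cyclic order requires $c_1,c_2>0$. We have not estimated the required speeds or separations for a particular atomic species. Nor have we proved that the subsequent motion is turbulent.

Several questions follow. Can four or five plane waves produce a rung network? How do the eight-branch junctions split into three-branch junctions as the network relaxes? Does the freely decaying network develop the $k^{-7/3}$ mass-current spectrum found under steady driving [14]? The three-fragment collision offers a direct way to test the role of non-commutativity, because a single spin pulse switches it between the Abelian and non-Abelian cases.
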